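\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cP{\mathcal P}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Cyclic scaling of an unstable tensor need not have a limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a nonnegative matrix cannot be scaled to prescribed margins, the Sinkhorn iteration converges to a cycle governed by a Harder--Narasimhan filtration. We show that the analogous statement for three margins is false. This disproves the conjecture that iterative proportional fitting always converges in cycles, and answers the corresponding question for tensor scaling. In fact, cyclic scaling with three margins simulates, to any accuracy per step, the iteration of any bounded map built from sums, differences and maxima. We deduce that the marginal spectra of a tensor of order three can behave chaotically, and that predicting them is PSPACE-hard even for tensors with entries $0$ and $1$.
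\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a tensor in $\CC^N\otimes\CC^N\otimes\CC^N$. Its first marginal is the Hermitian matrix
\[ \rho_1(\psi)_{ii'}=\sum_{j,k}\psi_{ijk}\overline{\psi_{i'jk}}, \]
and $\rho_2(\psi)$, $\rho_3(\psi)$ are defined in the same way. Assume that all three are invertible. Applying $(N\rho_j(\psi))^{-1/2}$ to the $j$th factor gives a unit tensor $S_j\psi$ whose $j$th marginal is $I/N$. Cyclic tensor scaling is the iteration
\[ \psi_m=(S_3S_2S_1)^m\psi. \]
It minimises the norm on an orbit of $\mathrm{SL}_N^3$ one factor at a time. If $\psi$ is semistable for this group, then all three marginals of $\psi_m$ tend to $I/N$; see \cite{vdd,bgoww}.

If $\psi$ is unstable, there is still a canonical object which one might expect the iteration to find. This is the triple of weighted flags given by Kempf's optimal one-parameter subgroup \cite{kempf}, which plays the role of a Harder--Narasimhan filtration. Its weights determine the limiting marginal spectra along the gradient flow of the norm square of the moment map \cite{kirwan,ness}. Hirai and Sakabe \cite{hs} proved a corresponding result for gradient descent.

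For matrix scaling, the behaviour of the cyclic iteration itself is understood. Suppose that the rows and columns of a nonnegative matrix are alternately scaled to margins which cannot be attained simultaneously. Gietl and Reffel \cite{gr}, using work of Csisz\'ar and Tusn\'ady \cite{ct}, proved that the even and odd iterates both converge. The block structure of the limits was described by Aas \cite{aas} and by Brossard and Leuridan \cite{bl}. Hayashi, Hirai and Sakabe \cite{hhs} expressed the limiting margins through a refinement of the Dulmage--Mendelsohn decomposition, which is the Harder--Narasimhan filtration of the underlying bipartite graph.

For three or more margins the question is whether the iteration still \emph{converges in cycles}, that is, whether it converges when observed once per sweep. In statistics the commutative iteration is called iterative proportional fitting \cite{ds}. Csisz\'ar \cite{csiszar} proved that it converges whenever the margins are consistent. For inconsistent margins, convergence in cycles has been observed experimentally and conjectured in general; see Vomlel \cite{vomlel99,vomlel04}. The Euclidean analogue holds for cyclic projections onto any finite number of compact convex sets \cite{gpr}, although for three or more sets the cycles have no variational description \cite{bcc}. We know of no earlier proof or counterexample for proportional fitting or for tensor scaling.

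In this paper we show that convergence in cycles fails for three margins, the smallest number not covered by the results above. Our examples are indicator tensors of partial Latin squares and their diagonal rescalings. For these, tensor scaling is the same as proportional fitting of a three-way table to uniform one-way margins. We construct such a tensor for which the largest eigenvalue of $\rho_1(\psi_m)$ has no limit. In its torus orbit this eigenvalue can follow any prescribed sequence of high and low values at regular intervals, and the scaling matrices can fail to have a rate of growth (Theorem \ref{main}). We also show that predicting the eventual size of this eigenvalue is PSPACE-hard (Corollary \ref{hard}). Thus, unless $\mathrm P=\mathrm{PSPACE}$, no efficiently computable filtration describes the outcome as it does for matrices.

These statements follow from a simulation theorem (Theorem \ref{simulation}). We take the target masses to be powers of a large parameter $t$, so that on a logarithmic scale each sum is close to its largest term. This is the usual tropical or ultradiscrete limit \cite{ttms}, and the use of saturated piecewise linear networks to simulate machines is also standard \cite{ss}. What has to be arranged is that information travels in only one direction, and that it can be amplified. The third margin makes both possible. A cell can be written by one margin, read by the next and erased by the last. A cell of very small mass can be divided by two signals in succession without disturbing either.

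The paper is arranged as follows. In $\S$\ref{sec scaling} we describe proportional fitting and embed it in tensor scaling. In $\S$\ref{sec sim} we associate a fitting problem to a piecewise linear map and study it for large $t$. In $\S$\ref{sec tensors} we apply this to unstable tensors. In $\S$\ref{sec positive} we give a small example showing that, with more margins, convergence in cycles also fails for strictly positive tables.

\subsection*{Notation and conventions}
We write $|\cdot|$ for the maximum norm on $\RR^k$. A partial Latin square of order $N$ is a subset $L$ of a product of three sets of size $N$ such that distinct elements of $L$ agree in at most one coordinate. Its indicator tensor is $\psi_L=\sum_{(i,j,k)\in L}e_i\otimes e_j\otimes e_k$. We write $\lambda_m(\psi)$ for the largest eigenvalue of $\rho_1(\psi_m)$.

\section{Cyclic scaling}\label{sec scaling}

In this section we set up proportional fitting in a form convenient for constructions. We then show that every rational instance is an instance of tensor scaling.

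\subsection{Scaling systems}

\begin{defn}
A \emph{scaling system} consists of a finite set $\Omega$ of cells, three partitions $\cP_1,\cP_2,\cP_3$ of $\Omega$, and a mass $\mu(B)>0$ for each block $B$ of each partition. Blocks of different partitions are regarded as distinct, and the index of $\cP_j$ is read modulo $3$.

A \emph{table} is a function $p:\Omega\to\RR_{>0}$. Writing $p(B)=\sum_{\omega\in B}p(\omega)$, we define
\[ (T_jp)(\omega)=\frac{\mu(B)}{p(B)}\,p(\omega)\qquad(\omega\in B\in\cP_j). \]
The \emph{trajectory} of a table $p_0$ is given by $p_\tau=T_\tau p_{\tau-1}$ for $\tau\geq1$.
\end{defn}

We do not require the totals $\mu_j=\sum_{B\in\cP_j}\mu(B)$ to agree. Since $T_j(cp)=T_jp$ for $c>0$, normalising each total to be $1$ merely replaces $p_\tau$ by $p_\tau/\mu_\tau$ for $\tau\geq1$. Note that if $\{\omega\}$ is a block of $\cP_j$, then $T_j$ resets the entry at $\omega$ to the mass of this block.

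\subsection{From tables to tensors}

A tensor supported on a partial Latin square has diagonal marginals; these are the free supports of \cite{franz}. We obtain such a support, together with uniform margins, by replicating the blocks.

\begin{lemma}\label{replicate}
Suppose that the masses of a scaling system and a table $p_0$ are rational. Then there are a partial Latin square $L\subset I_1\times I_2\times I_3$ of some order $N$, surjections $I_j\to\cP_j$, and for every table $p$ a tensor $\psi(p)$ with support $L$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item $\psi(p_0)$ is a positive multiple of $\psi_L$.
\item If $p/p_0$ is constant on the blocks of $\cP_2$, then $\psi(p)$ is obtained from $\psi(p_0)$ by applying a positive diagonal matrix to the second factor.
\item $\rho_j(\psi(p))$ is diagonal, with entry $\mu_j\,p(B)/(N\mu(B))$ at each index lying over $B\in\cP_j$.
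\item $S_j\psi(p)=\psi(T_jp/\mu_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive integers $n$ and $n_B$ with $\mu(B)/\mu_j=n_B/n$ for all $j$ and all $B\in\cP_j$. For a cell $\omega$, let $B_j=B_j(\omega)$ be its block in $\cP_j$. Choose a positive integer $H$ such that all the numbers
\[ h_\omega=\frac{Hp_0(\omega)}{n_{B_1}n_{B_2}n_{B_3}} \]
are integers. Let $\Theta$ be the set of tuples $(\omega,a_1,a_2,a_3,i)$ with $1\leq a_j\leq n_{B_j}$ and $1\leq i\leq h_\omega$. Choose an odd integer $q\geq|\Theta|$ and an injection $\theta:\Theta\to\ZZ/q$. The sets
\[ I_j=\{(B,a,x): B\in\cP_j,\ 1\leq a\leq n_B,\ x\in\ZZ/q\} \]
all have size $N=nq$. Let $L_\omega$ consist of the triples
\[ \big((B_1,a_1,x),\ (B_2,a_2,x+\theta(\xi)),\ (B_3,a_3,x+2\theta(\xi))\big) \]
with $\xi=(\omega,a_1,a_2,a_3,i)\in\Theta$ and $x\in\ZZ/q$. As $q$ is odd, any two coordinates of such a triple determine $\theta(\xi)$ and $x$, and hence the triple. So the $L_\omega$ are disjoint and their union $L$ is a partial Latin square.

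We have $|L_\omega|=qHp_0(\omega)$. Each of the $qn_{B_j}$ indices over $B_j$ occurs in the same number of elements of $L_\omega$. Give $\psi(p)$ the entry $(p(\omega)/|L_\omega|)^{1/2}$ at every element of $L_\omega$. Then i) and ii) are immediate. The marginals are diagonal because no two elements of $L$ share two coordinates, and the diagonal entry over $B$ is $p(B)/(qn_B)$. This proves iii), from which iv) follows.
\end{proof}

\section{Scaling systems which simulate piecewise linear maps}\label{sec sim}

In this section we attach to a piecewise linear map $g$ a family of scaling systems indexed by a parameter $t>1$. We show that for large $t$ the trajectories follow approximate orbits of $g$ for all time.

\subsection{Circuits and networks}

\begin{defn}
A \emph{stage} is a map $\RR^c\to\RR^{c'}$ each of whose components has one of the forms
\[ x+\alpha,\qquad \max(x,y),\qquad y-x, \]
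where $x,y$ are input coordinates, possibly the same, and $\alpha\in\QQ$. A \emph{circuit map} is a composition of stages.
\end{defn}

Every map built from coordinates and rational constants by sums, differences, maxima and minima is a circuit map. Indeed $0=x-x$, $x+y=x-(0-y)$ and $\min(x,y)=x+y-\max(x,y)$, and a value is carried through a stage by $x+0$.

For the rest of this section we fix a circuit map $g:\RR^k\to\RR^k$ with $r\geq1$ stages and a number $R$ such that $|g(a)|\leq R$ for all $a$. We put $D=4r$.

We first rewrite $g$ as a network whose nodes $v$ have levels $\ell(v)\in\{1,\dots,12r\}$. There are two kinds of node.
\begin{itemize}
\item A \emph{max node} $v$ has a constant $\alpha_v$ and one or two inputs of level $\ell(v)-1$. Its value is $\alpha_v$ minus the largest value of an input.
\item A \emph{sum node} $v$ has an input $u$ of level $\ell(v)-4$ and an input $u'$ of level $\ell(v)-3$. Its value is minus the sum of their values.
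\end{itemize}
Each stage occupies twelve levels, and each of its components is computed separately. By a chain we mean a sequence of max nodes, each taking the preceding one as input, with all constants zero unless stated otherwise.
\begin{itemize}
\item For $x+\alpha$, use a chain of twelve nodes starting from $x$, the last having constant $\alpha$.
\item For $\max(x,y)$, use a chain of twelve nodes, the first having both $x$ and $y$ as inputs.
\item For $y-x$, use a chain of three nodes from $x$ and a chain of four nodes from $y$. Their ends have values $-x$ and $y$, and are the inputs of a sum node with value $x-y$. Follow this by a chain of five nodes.
\end{itemize}
Let $v_1,\dots,v_k$ be the nodes of level $12r$. We close the network by taking these as the inputs of the first stage; in this role they are regarded as having level $0$.

We will use two features of this construction. Every sum node has level congruent to $1$ modulo $3$. Moreover, its two inputs, and their inputs in turn, are max nodes with constant zero.

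Feeding $a\in\RR^k$ in at level $0$ and making one pass through the network gives values $z_v^*(a)$, with $z_{v_i}^*(a)=g_i(a)$. Choose an integer $K\geq R+1$ which bounds all $|\alpha_v|$, and all $|z_v^*(a)|$ for $|a|\leq R+1$. Put $M=4K+4$.

\subsection{The scaling system}\label{system}

For each input $u$ of each node $v$ we take a cell, called a \emph{wire} from $u$ to $v$. We take one further wire $o_i$ leaving each $v_i$ and entering no node. Let $\In(v)$ and $\Out(v)$ be the sets of wires entering and leaving $v$. The set $\Omega$ consists of the wires, a cell $\beta_v$ for each max node, and two cells $\pi_v,w_v$ for each sum node. For a sum node, let $e_v$ and $e_v'$ be the wires from $u$ and $u'$ respectively. The blocks and their masses are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 & \text{block} & \text{partition} & \text{mass}\\ \hline
\text{wire } e\in\Out(u) & \{e\} & \cP_{\ell(u)-1} & t^{-3M}\\ \hline
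\text{max node } v & B_v=\In(v)\cup\Out(v)\cup\{\beta_v\} & \cP_{\ell(v)} & t^{3M+\alpha_v}\\
 & \{\beta_v\} & \cP_{\ell(v)-1}\text{ and }\cP_{\ell(v)+1} & t^{-K}\\ \hline
\text{sum node } v & \{e_v,\pi_v\} & \cP_1 & 1\\
 & \{e_v',\pi_v\} & \cP_2 & 1\\
 & \{w_v\} & \cP_2 & t^{-2M}\\
 & \{\pi_v,w_v\} & \cP_3 & t^{-M}\\
 & B_v=\{w_v\}\cup\Out(v) & \cP_1 & t^{M}\\ \hline
\text{wires } o_i & \{o_1\} & \cP_1 & t^{-9M}\\
 & \{o_i\},\ i>1 & \cP_1 & 1
\end{array}
\]
Every cell lies in exactly one block of each partition. In particular, a wire leaving $u$ is reset at times congruent to $\ell(u)-1$, written at times congruent to $\ell(u)$, and read at times congruent to $\ell(u)+1$.

Given $a,b\in\RR^k$ with $|a|,|b|\leq R$, put $\zeta_{v_i}=a_i$, and put $\zeta_v=z_v^*(b)$ for all other nodes. The initial table $p^{a,b}$ is defined by
\[ p^{a,b}(\beta_v)=t^{-K},\qquad p^{a,b}(\pi_v)=t^{-M},\qquad p^{a,b}(w_v)=t^{-2M-\zeta_v}, \]
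and, for $e\in\Out(u)$, by $p^{a,b}(e)=t^{\zeta_u}$ if $3\mid\ell(u)$ and $p^{a,b}(e)=t^{-3M}$ otherwise.

\subsection{The behaviour for large $t$}

Let $(p_\tau)$ be the trajectory of $p^{a,b}$. For the rest of this section we also allow each mass and each initial entry to be multiplied by its own factor in $[1/2,2]$. Put
\[ \epsilon=\log_t(2|\Omega|),\qquad X_\tau(\omega)=\log_tp_\tau(\omega). \]
Each such factor changes a logarithm by at most $\epsilon$, and for every block $B$ we have
\begin{equation}\label{trop}
0\leq\log_tp_\tau(B)-\max_{\omega\in B}X_\tau(\omega)\leq\epsilon.
\end{equation}
For $\tau\geq1$ with $\tau\equiv\ell(v)\pmod 3$, define the \emph{signal} at $v$ by
\[ z_v(\tau)=\log_t\frac{\mu(B_v)}{p_{\tau-1}(B_v)}-3M. \]
When $3\mid\ell(v)$ we also put $z_v(0)=\zeta_v$.

\begin{lemma}\label{maxlemma}
With absolute implied constants, the following hold for $\tau\equiv\ell(v)\pmod 3$.
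\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item If $\tau\geq0$ and $e\in\Out(v)$, then $X_\tau(e)=z_v(\tau)+O(\epsilon)$.
\item If $\tau\geq1$ and $v$ is a max node, then
\[ z_v(\tau)=\alpha_v-\max\Big(-K,\ \max_u z_u(\tau-1)\Big)+O(\epsilon), \]
where $u$ runs over the inputs of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau=0$, part i) holds by definition. Let $\tau\geq1$. Then $X_{\tau-1}(e)=-3M+O(\epsilon)$ for $e\in\Out(v)$. For $\tau=1$ this is the initial value, and for $\tau\geq2$ the wire has just been reset. Step $\tau$ multiplies its entry by $t^{3M+z_v(\tau)}$, which proves i).

If $v$ is a max node, then $X_{\tau-1}(\beta_v)=-K+O(\epsilon)$ for the same reason. By i), the wire from $u$ to $v$ has logarithm $z_u(\tau-1)+O(\epsilon)$ at time $\tau-1$. Since $-3M<-K$, applying (\ref{trop}) to $B_v$ proves ii).
\end{proof}

The cells $\pi_v$ are never reset, so errors could in principle accumulate in them. The next proof shows that this does not happen, because $\pi_v$ dominates its block once in every sweep.

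\begin{lemma}\label{sumlemma}
Suppose that $\epsilon$ is smaller than a suitable absolute constant. Let $v$ be a sum node with inputs $u,u'$. Then, with absolute implied constants, $z_v(1)=\zeta_v+O(\epsilon)$ and
\[ z_v(\tau)=-z_u(\tau-4)-z_{u'}(\tau-3)+O(\epsilon)\qquad(\tau=4,7,10,\dots). \]
\end{lemma}

\begin{proof}
At time $0$ the largest entry of $B_v$ is the one at $w_v$, since $-2M-\zeta_v\geq-2M-K>-3M+1$. This gives the value of $z_v(1)$.

By Lemma \ref{maxlemma} and the bound $|\zeta|\leq K$, every signal of a max node with constant zero is at most $K+O(\epsilon)$. This applies to $u$, to $u'$ and to their inputs. A second use of Lemma \ref{maxlemma} shows that the signals of $u$ and $u'$ are at least $-K-O(\epsilon)$. They therefore lie in $[-K-1,K+1]$ at all times.

We claim that
\begin{equation}\label{pi} |X_{3m}(\pi_v)+M|\leq2\epsilon\qquad(m\geq0). \end{equation}
This holds for $m=0$. Assume it for $m$, and put $\tau=3m+4$, $x=z_u(\tau-4)$ and $y=z_{u'}(\tau-3)$. Thus $|x|,|y|\leq M/4$. We follow the next four steps. In each comparison below, the two main terms differ by at least $M/2$.

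At step $\tau-3$ the block $\{e_v,\pi_v\}$ is dominated by $e_v$, as $x>-M$. Hence
\[ X_{\tau-3}(\pi_v)=-M-x+O(\epsilon). \]
At step $\tau-2$ the block $\{e_v',\pi_v\}$ is dominated by $e_v'$, as $y>-M-x$. The cell $w_v$ is reset at the same step. Hence
\[ X_{\tau-2}(\pi_v)=-M-x-y+O(\epsilon),\qquad X_{\tau-2}(w_v)=-2M+O(\epsilon). \]
At step $\tau-1$ the block $\{\pi_v,w_v\}$ is dominated by $\pi_v$, as $-M-x-y\geq-3M/2$. So $\pi_v$ receives between half and all of the mass of this block. This proves (\ref{pi}) for $m+1$, with the same constant. It also gives
\[ X_{\tau-1}(w_v)=-M-2M-(-M-x-y)+O(\epsilon)=-2M+x+y+O(\epsilon). \]
Finally, at step $\tau$ the block $B_v$ is dominated by $w_v$, as $-2M+x+y\geq-5M/2$ and the wires in $\Out(v)$ have just been reset. Therefore
\[ z_v(\tau)=M-(-2M+x+y)-3M+O(\epsilon)=-x-y+O(\epsilon).\qedhere \]
\end{proof}

We observe the trajectory once per sweep, through the vector
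\[ s(m)=\big(X_{3m}(o_1),\dots,X_{3m}(o_k)\big)\in\RR^k. \]

\begin{thm}\label{simulation}
There is a constant $C$, depending only on the number $r$ of stages, with the following property. Let $0<\delta\leq1$ and $t\geq(2|\Omega|)^{C/\delta}$. Then for all $|a|,|b|\leq R$ the trajectory of $p^{a,b}$ satisfies:
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item $|s(0)-a|\leq\delta$, and $|s(m)-g(b)|\leq\delta$ for $0<m<D$;
\item $|s(m+D)-g(s(m))|\leq\delta$ for all $m\geq0$;
\item for $m\geq1$, the maximum of $p_{3m}(B)/\mu(B)$ over $B\in\cP_1$ is attained at $B=\{o_1\}$.
\end{enumerate}
These conclusions persist if the masses and initial entries are multiplied by arbitrary factors in $[1/2,2]$.
\end{thm}

\begin{proof}
Implied constants may now depend on $r$. The hypothesis on $t$ says that $\epsilon\leq\delta/C$. Put $\sigma(m)=(z_{v_i}(3m))_{i}$, so that $\sigma(0)=a$ and $s(m)=\sigma(m)+O(\epsilon)$.

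Suppose that $|\sigma(m)|\leq R+1$. The coordinates of $\sigma(m)$ and the values $z_v^*(\sigma(m))$ are at least $-K$. They therefore satisfy the recurrences of Lemmas \ref{maxlemma} and \ref{sumlemma} without error terms. The right-hand side of each recurrence is $2$-Lipschitz, so induction on the level gives
\[ z_v(3m+\ell(v))=z_v^*(\sigma(m))+O(\epsilon). \]
At level $12r=3D$ this reads
\begin{equation}\label{pass} \sigma(m+D)=g(\sigma(m))+O(\epsilon). \end{equation}

Next let $0<m<D$ and put $\ell_0=12r-3m$. The same induction, started at level $\ell_0$ and time $0$, gives
\[ z_v(\ell(v)-\ell_0)=z_v^*(b)+O(\epsilon)\qquad(\ell(v)\geq\ell_0). \]
Here a sum node of level $\ell_0+1$ is covered by the first assertion of Lemma \ref{sumlemma}, and the inputs of all higher sum nodes have level at least $\ell_0$. Thus $\sigma(m)=g(b)+O(\epsilon)$.

Since $|g|\leq R$, induction on $m$ shows that $|\sigma(m)|\leq R+1$ for all $m$ when $C$ is large. So (\ref{pass}) holds for all $m$. As $g$ is $2^r$-Lipschitz, we may replace $\sigma$ by $s$, and this proves i) and ii).

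For iii), every entry of $p_{3m}$ is at most the mass of its block in $\cP_3$, and so is at most $2t^{4M}$. Every block of $\cP_1$ other than $\{o_1\}$ has mass at least $t^{-3M}/2$. The ratio for such a block is therefore at most $t^{7M+O(\epsilon)}$. Since $s_1(m)\geq-R-1\geq-K$, the ratio for $\{o_1\}$ is at least $t^{9M-K-\epsilon}$, which is larger.
\end{proof}

\section{The scaling of unstable tensors}\label{sec tensors}

In this section we combine Theorem \ref{simulation} with Lemma \ref{replicate}, using the unperturbed masses of $\S$\ref{system}. If $a$ and $b$ are rational, then all exponents in the masses and in $p^{a,b}$ are rational. We take $t$ to be the $Q$th power of a large integer, where $Q$ is a common denominator of these exponents, so that Lemma \ref{replicate} applies. Parts iii) and iv) of that lemma, together with Theorem \ref{simulation} iii), then give
\begin{equation}\label{eigen}
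\lambda_m\big(\psi(p^{a',b'})\big)=c\,t^{s_1(m)}\quad(m\geq1),\qquad c=\frac{\mu_1t^{9M}}{N\mu_3}.
\end{equation}
This holds for all real $a',b'$ of norm at most $R$, where $s(m)$ is computed from the trajectory of $p^{a',b'}$.

\subsection{Failure of convergence}

Let $A_m$ denote the product of the matrices applied to the first factor during the first $m$ sweeps. For the tensors below it is a positive diagonal matrix.

\begin{thm}\label{main}
There are a partial Latin square $L$, an integer $D\geq1$ and numbers $0<c_-<c_+$ such that $\psi_L$ has invertible marginals and the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item For $n\geq1$, we have $\lambda_{nD}(\psi_L)\geq c_+$ if $n$ is even and $\lambda_{nD}(\psi_L)\leq c_-$ if $n$ is odd.
\item For every sequence $(\chi_n)_{n\geq1}$ of signs, there is a tensor $\psi$, obtained from $\psi_L$ by a positive diagonal matrix in the second factor, such that $\lambda_{nD}(\psi)\geq c_+$ if $\chi_n=+$ and $\lambda_{nD}(\psi)\leq c_-$ if $\chi_n=-$.
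\item For some such $\psi$, the sequence $(\lambda_{dm}(\psi))_m$ has no limit for any integer $d\geq1$, and $m^{-1}\log A_m$ has no limit, even modulo scalar matrices.
\end{enumerate}
\end{thm}

\begin{proof}
Let $g:\RR\to\RR$ be the function which interpolates linearly between the following values and is constant outside $[-9/4,9/4]$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
s & -\frac94 & -\frac54 & -\frac34 & -\frac14 & \frac14 & \frac34 & \frac54 & \frac94\\ \hline
g(s) & 3 & 1 & 1 & -1 & -1 & 1 & 1 & -3
\end{array}
\]
Its slopes are integers. It is thus a constant plus an integer combination of functions $\max(s-\alpha,0)$ with $\alpha\in\QQ$, and so is a circuit map. Apply Theorem \ref{simulation} with $R=3$, $b=1$ and $\delta=1/(8D)$. Apply Lemma \ref{replicate} to the table $p^{3,1}$ to obtain $L$, and put $c_\pm=c\,t^{\pm1/4}$. The marginals of $\psi_L$ are invertible by Lemma \ref{replicate} iii).

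For i), take $a=3$. The function $g$ equals $\mp3$ on the $\delta$-neighbourhood of $\pm3$. Hence $|s(nD)-3(-1)^n|\leq\delta$ for all $n$, and i) follows from (\ref{eigen}).

For ii), let $a$ vary in $[-1,1]$. The table $p^{a,1}$ differs from $p^{3,1}$ only on the wires leaving $v_1$, which are singleton blocks of $\cP_2$. By Lemma \ref{replicate} ii), the tensor $\psi(p^{a,1})$ has the required form. Write $f_n(a)=s(nD)$. The functions $f_n$ are continuous, $f_0(a)=a$, and $|f_{n+1}-g\circ f_n|\leq\delta$.

Put $J_+=[1/4,3/4]$, $J_-=[-3/4,-1/4]$ and $\chi_0=+$. We construct nested compact intervals $E_n$ with $f_n(E_n)=J_{\chi_n}$, starting from $E_0=J_+$. Given $E_n$, the function $g\circ f_n$ takes both of the values $-1$ and $1$ on $E_n$. Thus $f_{n+1}(E_n)$ contains $[-1+\delta,1-\delta]$, and in particular contains $J_{\chi_{n+1}}$. By continuity, some compact subinterval $E_{n+1}\subset E_n$ is mapped exactly onto $J_{\chi_{n+1}}$. Any $a\in\bigcap_nE_n$ proves ii).

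For iii), let $(\chi_n)$ consist of alternating runs of the two signs, the $i$th run being at least $i$ times as long as all the earlier runs together. For every $d$, the sequence $(\chi_{dn})_n$ takes both signs infinitely often. So $(\lambda_{dm})_m$ has no limit.

Since $g=1$ on $[3/4,5/4]$, we have $|s(m)-1|\leq\delta$ whenever $D\nmid m$. The upper limit of the averages $m^{-1}\sum_{i<m}s(i)$ is therefore at least $((D-1)(1-\delta)+1/4)/D$, and their lower limit is at most $((D-1)(1+\delta)-1/4)/D$. As $2\delta(D-1)<1/2$, these averages have no limit.

Now choose a node $v$ of level $2$. The cell $\beta_v$ is a singleton of mass $t^{-K}$ in both $\cP_3$ and $\cP_1$, so $p_{3i}(\beta_v)=t^{-K}$ for all $i$. Let $j,j'\in I_1$ lie over $\{o_1\}$ and $\{\beta_v\}$ respectively. By Lemma \ref{replicate} iii),
\[ \frac2m\log_t\frac{(A_m)_{jj}}{(A_m)_{j'j'}}=-9M-\frac1m\sum_{i<m}s(i). \]
The right-hand side has no limit, which completes the proof.
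\end{proof}

The tensor $\psi_L$ is unstable, as its marginals do not tend to $I/N$. Because $\lambda_m$ is a spectral invariant, convergence is not restored by passing to orbits of the local unitary group.

\begin{cor}\label{ipf}
There is an $N\times N\times N$ table with entries $0$ and $1$, and with no zero slice, for which iterative proportional fitting to uniform one-way margins does not converge in cycles. There is also a set with three partitions for which convergence in cycles fails on a nonempty open set of target margins and initial tables.
\end{cor}

\begin{proof}
On a tensor supported on $L$, the operator $S_j$ acts on the squared moduli of the entries by fitting the $j$th margin to the uniform distribution. So the first statement follows from Theorem \ref{main} i). For the second, the proof of that part uses only Theorem \ref{simulation} i) and ii) to show that $s(nD)$ oscillates, and these persist under perturbation. Normalising the three total masses does not affect convergence in cycles.
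\end{proof}

\subsection{Hardness of prediction}

\begin{cor}\label{hard}
Given a partial Latin square $L$ with invertible marginals and a rational number $\gamma>0$, it is PSPACE-hard to distinguish between the cases
\[ \limsup_m\lambda_m(\psi_L)\leq\gamma\qquad\text{and}\qquad\liminf_m\lambda_m(\psi_L)\geq2\gamma. \]
\end{cor}

\begin{proof}
There is a deterministic linear bounded automaton whose language is PSPACE-complete \cite{gj}. We may assume that on accepting it moves to the first tape cell and remains there in the accepting state. For inputs of length $n$, encode its configurations by $k=O(n)$ bits, using a bounded number for each tape cell. Let the first bit record whether the head is on the first cell in the accepting state.

Each bit of the next configuration is a Boolean function of boundedly many current bits. Express these functions using $\max(x,y)$ and $1-x$, and precompose with the map $s\mapsto\min(1,\max(0,3s-1))$ in each coordinate. We obtain a circuit map $g$ with $R=1$ which sends every vector within $1/3$ of a configuration to the next configuration. Its constants are integers, the numbers $r$ and $K$ are bounded independently of $n$, and $|\Omega|=O(n)$.

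Take $\delta=1/4$ and let $a=b$ be the initial configuration. In Theorem \ref{simulation} we can take $t\geq16$ to be a fourth power of an integer, bounded by a polynomial in $n$. For each residue of $m$ modulo $D$, the vectors $s(m)$ stay within $1/4$ of successive configurations of the automaton. If the input is rejected, then $s_1(m)\leq1/4$ for all $m$. If it is accepted, then $s_1(m)\geq3/4$ for all large $m$. By (\ref{eigen}), the number $\gamma=c\,t^{1/4}$ separates the two cases as required.

All masses and initial entries are integer powers of $t$ with bounded exponents. Consequently the integers $n_B$ in the proof of Lemma \ref{replicate} can be chosen polynomially bounded, and they take boundedly many values. The integers $H$, $q$ and $N$ can then be chosen polynomially bounded as well. So $L$ and $\gamma$ are computable in polynomial time.
\end{proof}

\section{Strictly positive tables}\label{sec positive}

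The table in Corollary \ref{ipf} must have zeros, since one-way margins are always consistent on a full product. In this section we show that for general lists of margins, strict positivity does not imply convergence in cycles. As is allowed for inconsistent data, we prescribe different distributions for the same variable at different steps.

Consider tables indexed by $(j,x,y,z)\in\{1,2,3\}\times\{0,1\}^3$. Let $\kappa(x,y)$ be $20$ if $x=y$ and $1$ otherwise, and put
\[ q(1,x,y,z)=\kappa(x,y),\quad q(2,x,y,z)=\kappa(x,z),\quad q(3,x,y,z)=\kappa(1-x,y)\,\kappa(1-x,z). \]
For $0<\eta<1/2$, let $\nu_i$ be the distribution on $\{1,2,3\}$ with mass $1-2\eta$ at $i$ and mass $\eta$ at each other point. A sweep consists of fitting six margins in the order
\[ j\sim\nu_1,\quad y\text{ uniform},\quad j\sim\nu_2,\quad z\text{ uniform},\quad j\sim\nu_3,\quad x\text{ uniform}. \]

\begin{prop}
For all sufficiently small $\eta>0$, the iteration started from the table $2^xq(j,x,y,z)$ does not converge in cycles.
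\end{prop}

\begin{proof}
Every iterate has the form $\phi(j)\,q(j,x,y,z)\,u^xv^yw^z$ with $\phi,u,v,w$ positive. The first step of a sweep determines $\phi$ from $(u,v,w)$, so a sweep induces a map $F_\eta$ of the triples $(u,v,w)$. This map extends to $\eta=0$, jointly continuously in $(\eta,u,v,w)$.

Put $h(u)=(20+u)/(1+20u)$. When $\eta=0$, the second step sees only the slice $j=1$, where the odds of $y=1$ are $v/h(u)$. It therefore replaces $v$ by $h(u)$. Likewise the fourth step replaces $w$ by $h(u)$. On the slice $j=3$ the odds of $x=1$ are $u\,h(v)h(w)$. Hence
\[ F_0(u,v,w)=\big(h(h(u))^{-2},\ h(u),\ h(u)\big). \]
The function $h$ is decreasing, takes values in $(1/20,20)$ and satisfies $h(1/u)=1/h(u)$. Also $h(h(2))=842/481>\sqrt3$. It follows that $F_0$ maps each of the compact boxes
\[ U_+=[2,500]\times[1/30,30]^2,\qquad U_-=[1/500,1/2]\times[1/30,30]^2 \]
into the interior of the other. The same is true of $F_\eta$ for small $\eta$. The initial triple $(2,1,1)$ lies in $U_+$, so $u$ alternates between values at least $2$ and values at most $1/2$.

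For fixed $\eta>0$, the table at the end of a sweep is a positive continuous function of the preceding triple in $U_+\cup U_-$. Its entries are thus bounded away from zero. Since $u$ is a constant multiple of the ratio of two entries, these tables cannot converge.
\end{proof}

\end{document}
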